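# Known-plaintext attacks on coupled map lattice encryption beyond the Error Function Attack

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional one-way coupled map lattice cipher, which ranked first under the Error Function Attack, is analyzed again with public structure and known plaintext. The cipher discards $h$ leading bits at an inner modulo operation and $\mu$ at its outputs, and it emits $\nu$-bit words. Two attacks are proved, asymptotically in the word length. With $\kappa$ secret parameters, the first has time exponent $\kappa h$, to which the output modulo contributes nothing. The second finds a working key with exponent $\max(3\mu-\nu,\,3\mu/2)$ when $\nu\ge\mu$, for any fixed number of secret parameters. A non-asymptotic test distinguishes the designers' keystream from random with 30 known words and $2^{41}$ steps, whereas their security estimate is $10^{35}$ trials.

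## I. Introduction

Encryption by chaos synchronization goes back to Pecora and Carroll [1]. Its receiver must forget its initial state while remaining very sensitive to the key. A common way to meet both demands is to use a contracting system and discard the leading digits of its variables.

Wang, Zhan, Lai and Hu [2] assessed such schemes by the Error Function Attack (EFA). The eavesdropper, Eve, scans trial keys until the decryption error falls into a basin around the secret key. Security is measured by the logarithm of the number of basin widths in the keyspace. Of five schemes, the two-dimensional one-way coupled map lattice (OCML) cipher of Ref. [3] was by far the best. One secret parameter was estimated to require $10^{11}$ trials, and this strength was attributed mainly to the modulo operations. The designers estimated $10^{35}$ trials for three parameters, and a further factor of $10^{12}$ for each added one [3].

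Later attacks have used chosen ciphertext. Hu, Feng and Meng drove receivers with a constant signal [4]. Zhou *et al.* [5] and K. Wang *et al.* [6] developed this into attacks on the one-dimensional predecessor of the cipher. For a variant with an S-box, Lü *et al.* found nothing better than brute force [7]. We know of no known-plaintext attack on the two-dimensional cipher that improves on EFA.

In this paper we give such attacks, with proofs that assume nothing about the statistics of the keystream. The general tools are established ones. Lattice reduction has been used against truncated congruences [8], hidden numbers [9] and periodic neurons [10]. It was combined with Taylor expansion in Refs. [11, 12]. Guessing part of a state and deducing the rest is standard for stream ciphers [13]. Our contribution is to make these tools work through two nested modulo operations, and to control the false solutions under the actual dynamics.

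Section II describes the cipher, the results and the basic properties of the receiver. The attacks are proved in Sec. III. Section IV discusses the Quality Factor, and Sec. V concludes.

## II. Attacks beyond the error function

### A. The cipher and the results

Let $\varepsilon=0.99$, $f(x)=4x(1-x)$ and $f_l(x)=a_lx(1-x)$, with $a_0=a_{m+1}=4$. The key is $a=(a_1,\dots,a_m)\in[3.6,4]^m$. The keyed chain is

$$x_0(n)=S_{3,3}(n)/2^\nu,\qquad x_l(n+1)=(1-\varepsilon)f_l[x_l(n)]+\varepsilon f_{l-1}[x_{l-1}(n)],\tag{1}$$

for $1\le l\le m+1$. We call the values $x_0(n)$ *drivers*. The last variable $z=x_{m+1}$ feeds a public lattice with sites $s=(i,j)$, $i,j\ge0$, $i+j\le6$:

$$y_{0,0}(n)=2^hz(n)\bmod1,\qquad y_s(n+1)=(1-\varepsilon)f[y_s(n)]+\varepsilon\sum_{s'}c_{ss'}f[y_{s'}(n)].\tag{2}$$

The sum runs over the parents of $s\ne(0,0)$:

- The sites $(1,0)$ and $(0,1)$ have the single parent $(0,0)$, with weight 1.
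- For $i\ge2$, the parents of $(i,0)$ are $(i-1,0)$ and $(i-2,0)$, with weights $0.8$ and $0.2$. The other edge has these weights exchanged.
- An interior site has parents $(i-1,j)$ and $(i,j-1)$, each with weight $0.5$.

The 25 sites with $i+j\ge2$ encrypt one *frame* of plaintext words $P_s(n)$:

$$K_s(n)=\lfloor2^\eta y_s(n)\rfloor\bmod2^\nu,\qquad S_s(n)=K_s(n)+P_s(n)\bmod2^\nu.\tag{3}$$

The receiver runs the same equations. Eve sees all ciphertext, so a known frame gives her the words $K_s(n)$.

Write $\mu=\eta-\nu$, $M=2^\mu$ and $\tau=2^{-\nu}$, and let $\|t\|$ be the distance from $t$ to the nearest integer. Then $\tau K_s$ equals $My_s\bmod1$ to within $\tau$. The parameters $(h,\eta,\nu)$ are $(26,60,30)$ in Ref. [2] and $(26,52,32)$ in Ref. [3]. Both sets satisfy $h<\nu$ and $\mu\le\nu$.

Theorems 1 and 2 concern the following setting.

- The equations hold exactly and the transient is over, so the orbit is driven from $n=-\infty$.
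- The plaintext of channel $(3,3)$ is uniformly random. The drivers are then independent, uniform on $\tau\mathbb Z\cap[0,1)$, and independent of the key. The other channels are arbitrary.
- The length $\eta$ tends to infinity, with $m$, $h/\eta$ and $\nu/\eta$ fixed and $0<h<\nu<\eta$.

Eve knows $\eta^2$ *test frames*, spaced $W=O(\eta)$ steps apart, and a bounded number of consecutive frames. A *fresh* frame comes at least $W$ steps after all of these.

**Theorem 1.** *Let $\kappa$ of the parameters be secret, and fix $\gamma>0$. For every key, Eve can construct a polynomial-time decoder in time $O(2^{\kappa h+\gamma\eta})$. With probability $1-o(1)$, it returns every word of a fresh frame with error at most $2^{O(\sqrt\eta)}$ modulo $2^\nu$.*

**Theorem 2.** *Let $\nu\ge\mu$ and put*
$$\sigma=\max(3\mu-\nu,\ 3\mu/2).$$
*Let all $m$ parameters be secret, with $a_1$ uniformly random and the others fixed arbitrarily. Fix $\beta,\gamma>0$. For large $\eta$, Eve can find in time $O(2^{\sigma+\gamma\eta})$ a key that decrypts a fresh frame exactly with probability at least $1-\beta$.*

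The third result holds for every $m$, $h$, key, plaintext and initial state. A *step* is at most one binary search in a table of at most $M+1$ entries, together with a few evaluations of $f$.

**Theorem 3.** *There is a test on 30 words that always accepts the true keystream and accepts uniformly random words with probability below $0.01$. After sorting 11 tables, it takes at most $2^{41}$ steps for $(\eta,\nu)=(52,32)$ in double precision. It takes at most $2^{75}$ steps for $(\eta,\nu)=(60,30)$ in exact arithmetic.*

Below, $C$ denotes constants independent of $\eta$, the key and the drivers. They may depend on $m$, the fixed ratios, $\beta$ and $\gamma$. We take $\gamma<1$.

### B. Properties of the receiver

Write $Z_n(a)$ for $z(n)$ as a function of the key, with the drivers held fixed.

**Lemma 1.** *The function $Z_n$ is holomorphic and bounded on a fixed complex neighbourhood of the key cube. There, changing the drivers more than $j$ steps old changes it by at most $C(0.6)^j$. Each $y_s(n)$ is holomorphic and bounded under uniformly small complex perturbations of the inputs $y_{0,0}(k)$. For $s\ne(0,0)$, it is $C2^h$-Lipschitz in the real key.*

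*Proof.* Number the sites of the chain, or of the lattice, so that parents come first. Use the norm $\max_i10^{-i}|v_i|$. On a small convex complex neighbourhood of $[0,1]$, all the logistic maps have derivative of modulus at most 5. One step with a given input therefore has Lipschitz constant at most $0.05+0.5<0.6$.

A small perturbation of size $\rho$ in the parameters or inputs thus keeps the orbit within $C\rho$ of the real one. The orbit is the uniform limit of the polynomial orbits started at finite times, so it is holomorphic. The two parts are joined by $z\mapsto f(2^hz\bmod1)$, which is $2^{h+2}$-Lipschitz because $f(0)=f(1)$. ∎

By the same contraction, we can choose $W=O(\eta)$ so that replacing all drivers older than $W$ steps by zero changes each output variable by less than $2^{-3\eta}$. Call the resulting words $\tilde K_s(n)$. They differ from $K_s(n)$ by at most 1 modulo $2^\nu$. Eve can evaluate trial orbits, and their Taylor coefficients of bounded order, to this accuracy in polynomial time. Her numerical errors are absorbed into the constants.

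The *latest driver* affecting $Z_n$ is $x=x_0(n-m-1)$. Given the earlier drivers, $Z_n$ is a polynomial in $x$ of degree $D=2^{m+1}$. Its coefficients are bounded, and the leading one is

$$-\prod_{l=0}^m(\varepsilon a_l)^{2^{m-l}}.\tag{4}$$

**Lemma 2.** *Let $\psi$ be a real polynomial of degree at most $D$, and let $H>0$ be the largest modulus of a nonconstant coefficient. For a uniform driver $x$ and $\rho\le1/2$,*
$$\Pr\big(\|\psi(x)\|\le\rho\big)\le C\big[\rho_1^{1/D}+(1+H)\tau\big],\qquad\rho_1=\rho/\min(H,1).$$

*Proof.* The event is a union of $O(1+H)$ intervals, so its probability differs from its length by $O((1+H)\tau)$. By the Remez inequality, $|\psi'|\le\lambda H$ on a set of length $O(\lambda^{1/(D-1)})$. The complement consists of boundedly many intervals. On these, $\psi$ passes $O(1+H)$ integers, each contributing length at most $2\rho/(\lambda H)$. Take $\lambda=\rho_1^{(D-1)/D}$. ∎

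In particular, for every key, every real $t$ and any earlier drivers,

$$\Pr\big(\|2^hZ_n-t\|\le\rho\big)\le C(\rho^{1/D}+2^{h-\nu}).\tag{5}$$

A *predictor* maps the last $W$ drivers to a guess for a keystream frame. The next lemma is the usual Occam argument.

**Lemma 3.** *Fix the key, a tolerance and a set of $2^{O(\eta)}$ predictors. With probability $1-o(1)$, the following holds for all of them. The fraction of test frames on which the predictor misses $\tilde K$ by more than the tolerance is within $\eta^{-1/4}$ of its probability of doing so on a fresh frame.*

*Proof.* The windows are independent and identically distributed. Hoeffding's inequality bounds the failure probability for one predictor by $2\exp(-2\eta^{3/2})$. Sum over the set. ∎

## III. Analysis of the OCML cipher

### A. Removing the output modulo

The first attack fits the keystream by a linear model modulo 1. The fit need not be unique, so we need an algorithm that works on every input. The following lemma adapts the analysis of Ducas and van Woerden [14] to approximate closest vectors.

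**Lemma 4.** *Let $\Lambda\subset\mathbb Q^k$ be a lattice containing $\mathbb Z^k$ with index at most $2^I$. Given a rational target at Euclidean distance $\rho$ from $\Lambda$, one can find in polynomial time a lattice vector within $\sqrt{k+1}\,2^{\sqrt I}\rho$ of it.*

*Proof.* A triangular basis of $\Lambda$ has Gram–Schmidt lengths at most 1. LLL reduction [15] does not increase their maximum. For the reduced basis, the numbers $\ell_i=-\log_2|b_i^*|$ therefore satisfy
$$\ell_i\ge0,\qquad\sum_i\ell_i\le I,\qquad\ell_{i+1}\le\ell_i+\tfrac12.$$
Suppose $i<j$ and $\ell_j-\ell_i=t>0$. Then $j-i\ge2t$, and $\ell_{j-p}\ge t-p/2$ for $0\le p\le2t$. Summing gives $t^2\le I$. Hence $|b_i^*|\le2^{\sqrt I}|b_j^*|$ whenever $i\le j$.

Apply Babai's nearest plane algorithm [16], whose error along each $b_i^*$ is at most $|b_i^*|/2$. If its output differs from a chosen closest vector, let $j$ be the last index at which their coefficients differ. Then $\rho\ge|b_j^*|/2$. The two error vectors agree along $b_i^*$ for $i>j$. For $i\le j$, the algorithm's error along $b_i^*$ is at most $2^{\sqrt I}\rho$. ∎

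*Proof of Theorem 1.* Cover the secret parameters by cells of side $2^{-h-\gamma\eta}$. Fix a centre $a^0$ and a window of drivers, with older drivers set to zero. Let $\Phi_s(t)$ be the output of the lattice for the inputs
$$2^hZ_k(a^0+2^{-h}t)-\lfloor2^hZ_k(a^0)\rfloor.$$
By Lemma 1, $\Phi_s$ is holomorphic and bounded on a polydisc of fixed radius.

In the cell containing the key, put $t=2^h(a-a^0)$, so that $|t|\le C2^{-\gamma\eta}$. The displayed input is $2^hZ_k(a)\bmod1$ unless $\|2^hZ_k(a^0)\|\le C2^{-\gamma\eta}$. Inputs whose latest driver precedes the window vanish for all keys. For the other inputs, Eq. (5) shows that the exception occurs in no test window, with probability $1-o(1)$.

Let $\phi_{\alpha,s}$ be the Taylor coefficients of $\Phi_s$ with $1\le|\alpha|\le\lceil1/\gamma\rceil$, and let $d$ be the number of these multi-indices. The Taylor remainder is $O(2^{-\eta})$. Round $\tau\phi_{\alpha,s}$ to a multiple $g_{\alpha,s}$ of $2^{-2\eta}$. If $\omega_\alpha$ is the integer nearest to $2^\eta t^\alpha$, then

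$$\Big\|\tau K_s-M\Phi_s(0)-\sum_\alpha\omega_\alpha g_{\alpha,s}\Big\|\le C\tau\tag{6}$$

for all sites and test frames.

Collect the $k=25\eta^2$ coordinates into vectors $g_\alpha$. The lattice $\mathbb Z^k+\sum_\alpha\mathbb Zg_\alpha$ contains $\mathbb Z^k$ with index at most $2^{2d\eta}$. Lemma 4 thus finds integers $\omega_\alpha$ that satisfy Eq. (6) with right side $\tau2^{O(\sqrt\eta)}$.

Eve does this in every cell and keeps the pair $(a^0,\omega)$ with the smallest maximum residual. She predicts $\tau K_s$ by $M\Phi_s(0)+\sum_\alpha\omega_\alpha g_{\alpha,s}\bmod1$. Only $\omega\bmod2^{2\eta}$ matters, so there are $2^{O(\eta)}$ possible predictors. Lemma 3 extends the fit to a fresh frame. The time is $2^{\kappa h+\kappa\gamma\eta}\eta^{O(1)}$, and rescaling $\gamma$ completes the proof. ∎

### B. Distribution of a single site

The second attack must avoid exceptional states that form very fine sets. It is arranged so that each exception involves only one site at one time. The following bound is then sufficient.

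**Lemma 5.** *Let $a_1$ be uniform, $s\ne(0,0)$ and $\beta>0$. There is a constant $C$ such that, for large $\eta$ and every measurable $E\subset[0,1]$,*
$$\Pr\big(y_s(n)\in E\big)\le C|E|+\beta.$$
*In particular, sets of length $o(1)$ have probability $o(1)$.*

*Proof.* Fix the drivers. Regard $y_s(n)=g(t)$ as a function of $t=2^ha_1$, which ranges over an interval $J$ of length $0.4\cdot2^h$.

Each input $f[y_{0,0}(k)]$ is continuous in $t$. On a unit interval, its derivative is bounded and has bounded variation, since the modulo wraps only boundedly often. On such an interval we also have
$$\operatorname{Var}\big(f'(y)y'\big)\le4\operatorname{Var}(y')+8\sup|y'|^2.$$
Differentiate Eq. (2) and use the weighted norm of Lemma 1. This bounds first $\sup|y_s'|$ and then $\operatorname{Var}(y_s')$, uniformly in the starting time. Hence $g$ is Lipschitz and $\operatorname{Var}_J(g')\le C|J|$.

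Consider the solutions of $g(t)=v$ with $|g'(t)|\ge\lambda$, where $\lambda<1$. Between two of them $g'$ has mean zero, so it varies by at least $\lambda$. There are thus at most $1+C|J|/\lambda$ such solutions. Changing variables gives

$$\Pr\big(g\in E,\ |g'|\ge\lambda\big)\le C\lambda^{-2}|E|.\tag{7}$$

It remains to find $\lambda$ with $\Pr(|g'|<\lambda)\le\beta$ for large $\eta$. Let $Y=y_{0,0}(k)$ be the latest input that reaches $y_s(n)$. Then $y_s(n)=Q(Y)$, where $Q$ is a polynomial of degree $2^{n-k}$. Its leading coefficient is a negative constant. This follows by induction along the shortest paths from $(0,0)$, since $f$ turns a leading coefficient $c$ into $-4c^2$ and all weights are positive. The other coefficients depend only on earlier inputs, and they and their $t$-derivatives are bounded.

Condition on the key and on the drivers before the latest driver $x$ of $Z_k$. Almost surely,
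$$g'=G(x,Y),\qquad G(x,Y)=Q'(Y)\,\frac{\partial Z_k}{\partial a_1}(x)+(\partial_tQ)(Y).$$
By Eq. (4), the coefficient of $x^DY^{\deg Q-1}$ is bounded away from zero. So $G$ lies in a fixed compact family of nonzero polynomials.

The pair $(x,Y)$ converges in law to the uniform distribution on the square, uniformly in the conditioning. Indeed, replacing $x$ by a continuous uniform variable moves $2^hZ_k$ by $O(2^{h-\nu})=o(1)$. For integers $p$ and $q\ne0$, van der Corput's estimate with the $D$th derivative gives
$$\int_0^1e^{2\pi i(px+q2^hZ_k)}\,dx=O(2^{-h/D}).$$

If no suitable $\lambda$ existed, there would be a sequence of conditionings with $\eta\to\infty$, $\lambda\to0$ and $\Pr(|G|<\lambda)>\beta$. Along a subsequence, $G$ would converge to a nonzero polynomial whose zero set has area at least $\beta$. This is impossible. ∎

### C. Recovering the edge of the lattice

Put $u_i=y_{i,0}$. Along this edge, Eq. (2) reads

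$$500\,u_i(n+1)=5f[u_i(n)]+396f[u_{i-1}(n)]+99f[u_{i-2}(n)],\qquad2\le i\le6.\tag{8}$$

These relations do not contain the key. A known word $K$ leaves $M$ *candidates* for its variable,
$$(A+\tau K+\tau/2)/M,\qquad A=0,\dots,M-1.$$
One of them is correct to within $2^{-\eta-1}$, unless the variable equals 1. By Lemma 5, that case has probability $o(1)$.

**Lemma 6.** *Under the hypotheses of Theorem 2, fix $T$ and $\beta>0$. From the frames $1,\dots,T+2$, Eve can list sequences $(Y_1,\dots,Y_T)$ in time $2^\sigma\eta^{O(1)}$. For large $\eta$, with probability at least $1-\beta$, one of them satisfies*

$$\|2^hZ_n(a)-Y_n\|\le C_02^{-\eta},\qquad1\le n\le T,\tag{9}$$

*where $C_0$ is independent of $\eta$.*

*Proof. Starting values.* Eve lists the triples of candidates for $u_3(1),u_4(1),u_5(1)$ that satisfy

$$\big\|M\big(5f(u_5)+396f(u_4)+99f(u_3)\big)-500\,\tau K_{5,0}(2)\big\|\le C\tau.\tag{10}$$

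By Eq. (8), the correct triple is among them.

Write each index as $A=A'+LA''$, with $L=2^{\lceil\mu/2\rceil}$ and $0\le A'<L$. Since $L^2/M$ is an integer, the expression in Eq. (10) is affine modulo 1 in the three $A''$ once the three $A'$ are fixed. For each of the $O(M^{3/2})$ choices of the $A'$, the solutions are therefore the integer points of a polytope in four variables. Integer programming in fixed dimension takes polynomial time [17], so bisection lists these points at polynomial cost per point.

*Number of starting values.* Let $\theta_i=Mu_i(1)\bmod1$. Replacing the candidates by $(A+\theta_i)/M$ only changes the constant in Eq. (10). Define
$$G_\theta(k)=\sum_{A=0}^{M-1}e^{8\pi ik(A^2+2A\theta)/M},\qquad\Xi(\theta)=\tau\sum_{|k|\le400/\tau}|G_\theta(k)|^3.$$
Majorize the indicator of Eq. (10) by a multiple of a Fejér kernel. The number of triples is then at most
$$C\tau\sum_{|k|\le1/\tau}|G_{\theta_5}(5k)\,G_{\theta_4}(396k)\,G_{\theta_3}(99k)|\le C\sum_{i=3}^5\Xi(\theta_i).$$
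The second inequality, between geometric and arithmetic means, separates the three sites.

Let $q=\gcd(k,M)$, which is a power of 2. Squaring the sum and differencing gives, for every $\theta$,
$$|G_\theta(k)|^2\le\sum_{|j|<M}\min\big(M,\|8kj/M\|^{-1}\big)\le C\eta Mq.$$
The terms with $|k|\le M$ therefore contribute to $\Xi$ at most
$$C\tau\sum_{q\mid M}\frac Mq(\eta Mq)^{3/2}\le C\eta^{3/2}\tau M^3.$$
For $|k|>M$, the variable $8k\theta/M$ covers at least one full period as $\theta$ runs over $[0,1]$. Parseval's identity gives $\int_0^1|G_\theta(k)|^2d\theta\le2M$. These terms contribute to $\int_0^1\Xi$ at most
$$C\tau\sum_{q\mid M}\frac1{\tau q}\,M(\eta Mq)^{1/2}\le C\eta^{1/2}M^{3/2}.$$

Thus $\int_0^1\Xi\le C\eta^{3/2}2^\sigma$, and $\Xi>\eta^22^\sigma$ only on a set of length $o(1)$. The map $u\mapsto Mu\bmod1$ preserves Lebesgue measure. By Lemma 5, the list has at most $C\eta^22^\sigma$ entries with probability $1-o(1)$. Eve stops if it is longer.

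*Continuation in time.* Suppose Eve holds candidates for $u_4(n)$ and $u_5(n)$. She proceeds as follows.

1. Equation (8) with $i=5$ gives $99Mf[u_3(n)]\bmod1$ to within $C\tau$. She looks up the matching candidates for $u_3(n)$ in a sorted table.
2. Equation (8) with $i=4$ gives candidates for $u_2(n)$ in the same way.
3. The same two equations now give $u_4(n+1)$ and $u_5(n+1)$ as real numbers. She rounds them to the nearest candidates, so errors do not accumulate.

She follows all branches up to time $T+1$, but abandons a branch whenever a lookup returns more than $B_0$ entries. The tables are shared between branches, and each starting triple produces boundedly many branches.

On the correct branch, let $u$ be the true value of the variable being looked up. A false entry requires an integer $j$ with $0<|j|<M$ and
$$\big\|396\,[\,j(1-2u)-j^2/M\,]\big\|\le C\tau.$$
For each $j$, this holds on a set of $u$ of length $2C\tau$. Since $M\tau\le1$, the values of $u$ with at least $B_0$ false entries have total length at most $4C/B_0$. Apply Lemma 5 to each of the $2(T+1)$ lookups. For a sufficiently large constant $B_0$, the correct branch survives with probability at least $1-\beta/3$.

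*The hidden input.* Equation (8) with $i=3$ now gives $f[u_1(n)]$. With $i=2$ it gives $f[u_0(n)]$, to within $C2^{-\eta}$, for $n\le T$. By Eq. (5), there is a constant $\lambda>0$ such that all $|u_0(n)-1/2|\ge\lambda$ with probability at least $1-\beta/3$. The identity $|1-2u_0|=\sqrt{1-f(u_0)}$ then determines $u_0(n)$ to within $C_02^{-\eta}$, up to the reflection $u_0\mapsto1-u_0$. Eve lists all $2^T$ choices. ∎

### D. Recovering the key

The inner modulo remains to be removed.

**Lemma 7.** *For $\beta,\gamma>0$ there is a constant $T$ with the following property, for every fixed $C_0$ and every key. From any sequence $(Y_1,\dots,Y_T)$, Eve can compute in time $2^{3m\gamma\eta}\eta^{O(1)}$ a list of keys on a fixed grid of spacing $2^{-h-\eta-\lceil\gamma\eta\rceil}$. With probability at least $1-\beta-o(1)$ over the drivers, every sequence satisfying Eq. (9) yields a list containing a grid point nearest to $a$.*

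*Proof. Linear fit.* Cover the key cube by cells of side $2^{-\gamma\eta}$. For a centre $a^0$, define
$$L_n(v)=Z_n(a^0)+\sum_{1\le|\alpha|\le\lceil2/\gamma\rceil}v_\alpha\frac{\partial^\alpha Z_n(a^0)}{\alpha!},\qquad v\in[-1,1]^d\cap2^{-2\eta}\mathbb Z^d,$$
where $d$ is the number of terms in the sum. In each cell, Eve seeks one $v$ with
$$\|2^hL_n(v)-Y_n\|\le(C_0+1)2^{-\eta},\qquad1\le n\le T.$$
This is an integer program in $d+T$ variables, so it takes polynomial time [17].

In the correct cell, let $v^*_\alpha$ be $(a-a^0)^\alpha$ rounded to the grid. Lemma 1 gives $L_n(v^*)=Z_n(a)+O(2^{-2\eta})$ for all drivers in $[0,1]$. Hence $v^*$ is a solution. For any solution $v$, the difference $\psi_n=2^h[L_n(v)-L_n(v^*)]$ satisfies

$$\|\psi_n\|\le(2C_0+2)2^{-\eta}.\tag{11}$$

Fix $v$, and regard $\psi_n$ as a polynomial in the latest driver. Its coefficients are $O(2^h)$ and depend only on earlier drivers. Call $n$ *bad for $v$* if a nonconstant coefficient exceeds $2^{-\eta+\gamma\eta}$ in modulus.

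Choose $0<c<\min(\gamma/D,(\nu-h)/\eta)$ and an integer $T_0>3d/c$. By Lemma 2, for large $\eta$, Eq. (11) holds at a bad time with conditional probability at most $2^{-c\eta}$. There are at most $2^{3d\eta}$ vectors $v$. By successive conditioning, the probability that some $v$ satisfies Eq. (11) at $T_0$ bad times is at most
$$2^{3d\eta}\binom T{T_0}2^{-cT_0\eta}=o(1).$$

Let $\Gamma_n(a)$ be the vector of nonconstant coefficients of $Z_n(a)$ as a polynomial in the latest driver. We have shown that, at all but fewer than $T_0$ times, the coefficients of $L_n(v)$ give $\Gamma_n(a)$ to within $C2^{-h-\eta+\gamma\eta}$. These are real values, with no reduction modulo 1.

*Inverting the coefficients.* Suppose first that all earlier drivers vanish, and call the coefficient map $\Gamma$. The polynomial is then $H_0$, where
$$H_l=(\varepsilon f_m)\circ\cdots\circ(\varepsilon f_l).$$
Write $H_l(x)=U_l(x(1-x))$. For $l<m$ we have $U_l(t)=H_{l+1}(\varepsilon a_lt)$, and $H_{l+1}$ is symmetric about $1/2$. The mean of the roots of $U_l$ is therefore $1/(2\varepsilon a_l)$. This determines $a_l$ and then $H_{l+1}$. Finally, $U_m(t)=\varepsilon a_mt$.

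So $\Gamma$ has a rational left inverse that is regular on its compact image. Hence $\Gamma$ is bi-Lipschitz on the key cube.

Call $n$ *quiet* if the $p$ drivers before the latest one are all at most $1/p$. By the contraction in Lemma 1 and Cauchy's estimate, $\Gamma_n-\Gamma$ tends to zero in $C^1$ at quiet times as $p\to\infty$. Fix $p$ so that these maps $\Gamma_n$ are uniformly bi-Lipschitz.

Times with disjoint blocks of drivers are quiet independently, each with probability at least $p^{-p}$. Choose $T$ so that at least $T_0$ quiet times occur with probability at least $1-\beta$. This choice does not depend on $C_0$. At least one of those times is not bad.

At every quiet time, Eve repeatedly halves the key cube in each coordinate. She keeps a subcube if $\Gamma_n$ at its centre lies within $C$ times its side of the fitted coefficients. The bi-Lipschitz bound leaves only boundedly many subcubes at each level. She stops at side about $2^{-h-\eta+\gamma\eta}$, and lists the $O(2^{2m\gamma\eta})$ grid points in or adjacent to the survivors. At a time that is not bad, the subcube containing $a$ survives. Multiplying by the number of cells gives the stated cost. ∎

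*Proof of Theorem 2.* Use Lemmas 6 and 7 with $\beta/3$ in place of $\beta$, applying the latter to every listed sequence. Among all the resulting keys, Eve chooses one with the fewest incorrect test frames. The time is $2^{\sigma+3m\gamma\eta}\eta^{O(1)}$.

With probability at least $1-2\beta/3-o(1)$, a grid point nearest to $a$ is listed. By Lemma 1, its output variables are within $C2^{-\eta-\gamma\eta}$ of the true ones. Both its words and $\tilde K$ then equal $K$, unless $\|2^\eta y_s\|\le C2^{-\gamma\eta}$ for some $s$. This condition defines a set of length $o(1)$. By Lemma 5 and Markov's inequality, with probability $1-o(1)$ it affects a fraction $o(1)$ of the test frames.

The chosen key does at least as well, so it agrees with $\tilde K$ on all but a fraction $o(1)$ of the test frames. By Lemmas 3 and 5, it agrees with $\tilde K$ and with $K$ on a fresh frame, apart from a further probability $o(1)$. Rescaling $\gamma$ completes the proof. ∎

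### E. Explicit costs at the published word lengths

*Proof of Theorem 3.* Suppose that each update of $u_4,u_5,u_6$ has absolute error at most $r2^{-\eta}$. In exact arithmetic, $r=0$. In double precision, each of the three nonnegative terms of Eq. (2) passes through at most eight relative errors of size $2^{-53}$, counting the stored coefficients. The stored value of $1-\varepsilon$ is off by at most $2^{-54}$. Thus $r=5$ suffices for $\eta=52$.

Eve uses the words $K_{i,0}(n)$ with $2\le i\le6$ and $1\le n\le6$. When a word is zero, she adds the value 1 to its candidates.

For $i\in\{4,5,6\}$, a triple of candidates for $u_{i-2}(n),u_{i-1}(n),u_i(n)$ predicts a value $\hat u$ of $u_i(n+1)$ through Eq. (8). Say that the triple *fits* if $2^\eta\hat u$ is within $r+5/2$ of $K_{i,0}(n+1)+1/2$ modulo $2^\nu$. The correct triple always fits, because $|f'|\le4$. A given triple fits at most $b=2r+6$ values of that word.

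At $n=1$, Eve tries all pairs of candidates for $u_2,u_3$. She finds the fitting $u_4$, $u_5$ and $u_6$ by successive lookups. At each of $n=2,\dots,5$, she takes the candidates nearest to the predicted $u_4,u_5,u_6$ and checks that they fit. She then looks up $u_3$ and $u_2$. This uses 11 tables, and each partial assignment costs one step.

The test accepts if some branch survives or if the step limit is reached. It therefore always accepts the true keystream.

Now let the words be uniformly random. The three fits at time $n$ involve three different words at time $n+1$, which are independent of all earlier words. Put $\xi=b\tau(M+1)$. Each lookup multiplies the expected number of branches by at most $\xi$, and each check by at most $b\tau$. Starting from $(M+1)^2$ pairs, the factors are $\xi,\xi,\xi$, followed by four repetitions of $b\tau,\xi,\xi$. The expected number of survivors is at most
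$$(M+1)^2\,\xi^{11}(b\tau)^4.$$

For $(\eta,\nu)=(52,32)$, we have $b=16$ and $\xi=2^{-8}(1+2^{-20})$. The expected number of survivors is below $2^{-159}$. The expected number of steps beyond the initial pairs is below $0.004\cdot2^{40}$. By Markov's inequality, the limit $2^{41}$ is reached with probability below $0.005$.

For $(60,30)$, we have $b=6$ and $\xi=6(1+2^{-30})$. The expected number of survivors is below $10^{-6}$, and the expected number of steps is below $260\cdot2^{60}$. The limit $2^{75}$ is reached with probability below $0.008$. ∎

## IV. Quality Factor

The Quality Factor of Ref. [2] is the encryption speed multiplied by the security, divided by the error propagation length. With security measured by the key basin, it grows linearly with the number of secret parameters.

Lemma 1 and the proof of Lemma 5 show that $My_s$ typically changes with $a_1$ at a rate of order $2^{h+\mu}$. The natural scale for the EFA exponent is therefore $\kappa(h+\mu)$. This is a scaling estimate, and none of our proofs uses it.

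Let $S_*$ instead be the base-2 logarithm of the time needed to decrypt from known plaintext, allowing an error of $2^{o(\eta)}$ per word. For a random key and $\nu\ge\mu$, Theorems 1 and 2 give

$$S_*\le\min\{\kappa h,\ \max(3\mu-\nu,\ 3\mu/2)\}+o(\eta).\tag{12}$$

The table compares base-2 exponents.

| $(h,\eta,\nu)$ | Secret parameters | EFA estimate | Leading term of Eq. (12) | Distinguisher, Theorem 3 |
|---|---|---|---|---|
| $(26,60,30)$ | 1 | 36.5 [2] | 26 | no gain |
| $(26,60,30)$ | 3 | 110 (extrapolated from [2]) | 60 | 75 |
| $(26,52,32)$ | 3 | 116 [3] | 30 | 41 |
| $(26,52,32)$ | more than 3 | 40 more for each [3] | 30 | 41 |

Four observations follow.

1. The output modulo narrows the key basin but does not enter the exponent of Theorem 1. If the inner modulo is omitted, the same proof gives time $O(2^{\gamma\eta})$ for every $\gamma>0$. A narrow basin is therefore not evidence of security.

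2. The parallel outputs give the cipher its speed, but they also expose the key-free relations (8). Additional key parameters cannot raise the leading exponent above $\sigma$. They do not affect Theorem 3 at all.

3. The choice $\eta=60$ has a further, elementary defect in double precision, the arithmetic used in Ref. [2]. Every double in $[1/2,1]$ is a multiple of $2^{-53}$. Whenever $y_s\ge1/2$, the word $K_s$ is thus divisible by $2^7$, and seven plaintext bits are sent unencrypted.

4. The leading terms in the table are not operation counts. Theorems 1 and 2 are asymptotic, assume exact arithmetic, and have large constants. In particular, we have not proved a count below $10^{11}$ for the one-parameter problem at $\eta=60$. The counts of Theorem 3 are explicit, but that test does not recover the key. None of the attacks has been implemented.

## V. Conclusion

We have shown that the key basin overstates the known-plaintext security of the two-dimensional OCML cipher in two ways. The output modulo can be bypassed by lattice reduction. The public lattice can be inverted along one edge, after which a working key is found with an exponent independent of the number of secret parameters. At the designers' word lengths, the same edge distinguishes the keystream from random within $2^{41}$ steps for every key. Extending Theorem 2 to $\nu<\mu$, to floating-point arithmetic, or to the S-box variants remains open.
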